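# Self-stabilization of Bose polarons in the exact ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractive impurity in a Bose gas gathers a cloud of bosons whose growth is stopped by their mutual repulsion. Schmidt and Enss described this mechanism by minimizing a Gross–Pitaevskii (GP) functional, a method that cannot bound the true energy from below. Here we treat the exact ground state of the microscopic Hamiltonian. We prove bounds on the polaron energy and the dressing cloud that hold across the scattering resonance, uniformly in the volume and the impurity mass. When the boson scattering length becomes small compared with the impurity range, we prove that the energy, cloud profile and contact converge to those of a GP functional, even if the thermodynamic limit is taken first. For every impurity mass this functional contains the *bare* boson mass. The customary reduced-mass functional is therefore asymptotically exact only for a static impurity. For a mobile resonant impurity it underestimates the ground-state binding by a factor that diverges at low density.

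## I. Introduction

An impurity in a Bose–Einstein condensate is one of the simplest systems in which few-body binding competes with collective behavior, and cold-atom experiments now probe it at resonant coupling [2]. In this regime the impurity deforms the condensate strongly, and the Bogoliubov approximation predicts an unlimited accumulation of bosons [3].

Schmidt and Enss [1] showed that GP theory in the frame of the impurity [4] removes this collapse. They found numerically that the energy, cloud size and contact stay finite across the resonance, and that the cloud screens the impurity potential until it no longer binds. The resonant GP problem has also been solved for short and long impurity ranges [5,6], and for a static impurity it agrees well with Monte Carlo calculations on about a hundred bosons [6]. On the other hand, correlations beyond GP theory are important for zero-range impurities [7] and for light ones [8].

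Existing rigorous results do not decide when the GP polaron is correct. The GP limit of a trapped gas [9] has an error that grows with the total particle number, whereas the polaron energy is a difference of two extensive energies. Derivations of the Fröhlich model [10] concern a weakly deformed condensate in a volume tied to the density. Recent manuscripts on condensation in the thermodynamic limit [11] concern the homogeneous gas.

In this work we prove self-stabilization for the full Hamiltonian and determine the leading term of the exact polaron energy,

$$
E\simeq\min_\phi\int d^3x\Big[\frac{\hbar^2|\nabla\phi|^2}{2m_B}+V|\phi|^2+\frac g2\big(|\phi|^2-n_0\big)^2\Big]. \tag{1}
$$

Here $V$ is the impurity potential, of range $R$, $g=4\pi\hbar^2a_{BB}/m_B$, and $n_0=\mu/g$. Equation (1) holds as $a_{BB}/R\to0$, in arbitrarily large volumes and for any impurity mass. The proof avoids extensive energies by working locally with the Schrödinger equation and the positivity of its ground state. Condensation is not assumed.

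Section II defines the model. Section III bounds the density of the dressing cloud, and Sec. IV derives its profile and the effective potential. Section V treats the energy and contact of static and mobile impurities. Section VI examines universality and the reduced-mass functional, and Sec. VII discusses the scope of the results.

## II. Model

We set $\hbar=2m_B=R=1$. On a cubic torus of side $L$ the Hamiltonian is

$$
H_N=-\kappa\Delta_0+\sum_{i=1}^N\big[-\Delta_i+V(x_i-x_0)-\mu\big]+\sum_{1\le i<j\le N}w_a(x_i-x_j), \tag{2}
$$

with $\kappa=m_B/m_I$ and chemical potential $\mu\ge0$. The healing length is $\xi=\mu^{-1/2}$. For a static impurity, $\kappa=0$ and $x_0=0$.

The boson interaction is $w_a(x)=a^{-2}w(x/a)$. Here $w\ge0$ is a fixed bounded radial function, supported in $|x|\le r_0$, with scattering length one. Thus $a=a_{BB}/R$ and $g=8\pi a\le\int w_a$. The Born approximation need not hold.

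The impurity potential is any function with

$$
|V(x)|\le V_0(1+|x|)^{-4}, \tag{3}
$$

periodized on the torus. It may change sign and support any number of bound states. The Gaussian and exponential wells of Ref. [1] are included at every depth. We write $V_\pm$ for its positive and negative parts.

As in Ref. [1], the polaron energy is defined at fixed $\mu$:

$$
E_\kappa=\Omega_\kappa(V)-\Omega_\kappa(0),\qquad \Omega_\kappa(V)=\min_N\,\inf\operatorname{spec}H_N . \tag{4}
$$

The ground-state boson density relative to the impurity is denoted by $\rho_{IB}$. Constants $C,c>0$ may change from line to line but never depend on $a$, $L$ or $\kappa$.

### A. Gross–Pitaevskii functional

For $v\ge0$ with $\nabla v$ and $v^2-\mu$ in $L^2(\mathbb R^3)$, let

$$
\mathcal F[v]=\int|\nabla v|^2+Vv^2+\tfrac12(v^2-\mu)^2,\qquad e(V)=\min\mathcal F . \tag{5}
$$

The right side of Eq. (1) is $e(V)/g$. A minimizer $u$ exists by the direct method, since $V\in L^1\cap L^2$. The gradient term is convex in $v^2$, so $\mathcal F[v]\ge e(V)+\frac12\|v^2-u^2\|_2^2$. Hence $u$ is unique, and any $\eta$ with the decay (3) satisfies

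$$
-\tfrac12\|\eta\|_2^2\le e(V+\eta)-e(V)-\int\eta u^2\le0 . \tag{6}
$$

Truncation shows that $u^2\le\mu+\|V_-\|_\infty$, and $u$ solves

$$
(-\Delta+V-\mu+u^2)u=0 . \tag{7}
$$

Its gradient is therefore bounded, and $u\to\sqrt\mu$ at infinity. For $\mu>0$, Harnack's inequality gives $\inf u>0$.

### B. Removal amplitudes

Until Sec. V the impurity is static. Let $K=H-\Omega_0(V)$, acting on any number $M$ of particles. By the Perron–Frobenius theorem, the ground state $\Psi_M$ of $H_M$ without symmetry constraint is positive and symmetric. Thus, even for nonsymmetric $\chi$,

$$
\langle\chi,K\chi\rangle=\int\Psi_M^2\,|\nabla(\chi/\Psi_M)|^2+c_M\|\chi\|^2,\qquad c_M\ge0 . \tag{8}
$$

In particular $K\ge0$. For a bounded Lipschitz function $F$ of the coordinates, Eq. (8) gives

$$
\|K^{1/2}F\chi\|^2\le2\|F\|_\infty^2\|K^{1/2}\chi\|^2+2\big\||\nabla F|\chi\big\|^2 . \tag{9}
$$

Let $N$ attain the minimum in Eq. (4), and let $\Psi=\Psi_N$ be normalized, so that $K\Psi=0$. The amplitude for removing $k$ bosons is

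$$
\psi_k(x_1,\dots,x_k)=\Big[\frac{g^kN!}{(N-k)!}\Big]^{1/2}\Psi(x_1,\dots,x_k,\,\cdot\,), \tag{10}
$$

with $\psi_k=0$ for $k>N$. It is a nonnegative function of the remaining configuration $X$, to which its norms and scalar products refer. Thus $m_k=\|\psi_k\|^2$ is $g^k$ times the $k$-particle density.

With $W_x=\sum_{y\in X}w_a(x-y)$, the Schrödinger equation reads

$$
\Big[K+\sum_{i\le k}\big(-\Delta_i+V(x_i)-\mu+W_{x_i}\big)+\sum_{i<j\le k}w_a(x_i-x_j)\Big]\psi_k=0 . \tag{11}
$$

As in the Schrödinger inequalities for atomic densities [12], we take its scalar product with $\psi_k$:

$$
\tfrac12\Delta m_k\ge\tau_k+\sum_i\big(V(x_i)-\mu\big)m_k,\qquad
\tau_k=\|K^{1/2}\psi_k\|^2+\sum_i\big(\|\nabla_i\psi_k\|^2+\langle\psi_k,W_{x_i}\psi_k\rangle\big). \tag{12}
$$

## III. Dressing cloud

We first exclude collapse by a bound of the type that Ruelle introduced for classical gases [13].

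**Result 1.** *There is a constant $C$, depending only on $w$, with the following property. Let $V$ be any bounded potential on the torus, and let $D\ge\mu+\|V_-\|_\infty$ satisfy $L^{-2}\le D\le(Ca^2)^{-1}$. Then, everywhere and for all $k$,*

$$
m_k\le(CD)^k . \tag{13}
$$

The upper limit on $D$ says that the gas remains dilute at the bottom of the well.

**Local repulsion.—** We use a simple form of the local energy bounds of Ref. [14]. Let $Q$ be a cube of side $\ell\ge2r_0a$, let $y\in Q$, and let $f\in H^1(Q)$ have mean $\bar f$. One octant of the support of $w_a(\cdot-y)$ lies in $Q$, so

$$
\pi a\bar f^{\,2}\le2\int_Qw_a(\cdot-y)f^2+2\|w\|_{3/2}\|f-\bar f\|_{L^6(Q)}^2 .
$$

The Sobolev and Poincaré inequalities then give

$$
\int_Q|\nabla f|^2+w_a(\cdot-y)f^2\ge A\int_Qf^2,\qquad A=ca/\ell^3 . \tag{14}
$$

Tile the torus with cubes such that $20D\le A\le160D$. The assumptions on $D$ allow this with $2r_0a\le\ell\le(3D)^{-1/2}$.

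Fix $Y=(x_2,\dots,x_k)$ and apply Eq. (14) in $x_1$ whenever $X$ has a particle in $Q$. The other configurations contribute to $\int_Qm_k\,dx_1$ the amount $g\,m_{k-1}(Y)$ times a probability, namely that $Q$ contains exactly one particle in the state $\psi_{k-1}(Y)$. Therefore

$$
\int_Q\big(\|\nabla_1\psi_k\|^2+\langle\psi_k,W_{x_1}\psi_k\rangle\big)dx_1\ge A\Big[\int_Qm_k\,dx_1-g\,m_{k-1}(Y)\Big]. \tag{15}
$$

For $k=1$ and an arbitrary bosonic state, the same argument gives $H_N\ge\frac A2(N-L^3/\ell^3)-DN$. The minimum in Eq. (4) is thus attained.

**Weighted densities.—** Let $\theta_z(x)=\exp(-\sqrt D\,|x-z|)$, using the torus distance. Put $\Theta=\prod_i\theta_{z_i}(x_i)$ and $I=\int\Theta m_k$. Let $S_k$ be the supremum of $I$ over the centers, with $S_0=1$.

Integrate Eq. (12) against $\Theta$. Since

$$
\tfrac12|\nabla_i\Theta\cdot\nabla_im_k|\le\tfrac12\Theta\big(\|\nabla_i\psi_k\|^2+Dm_k\big),
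$$

we obtain

$$
\int\Theta\tau_k\le3kD\,I . \tag{16}
$$

Within a cube, $\theta_z$ varies by less than a factor three. Using Eq. (15) for each of the $k$ variables gives

$$
\int\Theta\tau_k\ge kA\big[I/3-g\ell^{-3}\|\theta_z\|_1S_{k-1}\big].
$$

Because $A\ge20D$, $g\ell^{-3}\le CD$ and $\|\theta_z\|_1\le8\pi D^{-3/2}$, the two bounds imply $S_k\le CD^{-1/2}S_{k-1}$.

**Pointwise bound.—** By Eq. (12), $(\Delta+2kD)m_k\ge0$, and hence $m_k\le\exp(2k+\Delta/D)\,m_k$. For $L^2D\ge1$, the one-particle heat kernel at time $1/D$ is at most $CD^{3/2}\theta_z(x)$. Thus $m_k\le(CD^{3/2})^kS_k\le(CD)^k$, which proves Result 1.

At fixed $D$, Eqs. (13) and (16) also give, for every ball $B$,

$$
\int_{B^k}\tau_k\le C_{B,k}. \tag{17}
$$

## IV. Effective potential

We now fix $V$ obeying Eq. (3) and consider any sequence with

$$
a\to0,\qquad L\to\infty,\qquad \mu\ \text{convergent in }[0,\infty). \tag{18}
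$$

No relation between the rates is imposed. In limiting expressions, $\mu$ denotes the limiting value.

**Result 2.** *For a static impurity, $m_1=g\rho_{IB}$ converges to $u^2$ against every integrable test function. On every bounded set, $g$ times the one-particle density matrix converges in trace norm to $u(x)u(y)$.*

The proof has three steps. We replace $w_a$ by a smooth interaction of strength $g$, pass to the limit, and show that positivity leaves only one solution of the limiting equation.

### A. Emergence of the scattering length

Let $\hat\sigma=g\sum_{y\in X}\delta_y$ be the scaled empirical density. A *density observable* $F$ is a smooth function of finitely many numbers $\hat\sigma(\eta_i)=\int\eta_i\,d\hat\sigma$, with $\eta_i\in C_c^\infty$, whose value and gradient are bounded. Adding a particle changes $F$ by $O(g)$, and $|\nabla_XF|^2\le Cg\,\hat\sigma(B)$ for some ball $B$.

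Let $U$ be the square of a smooth radial function supported in the unit ball, with $\int U=1$. Put $U_b=b^{-3}U(\cdot/b)$, where $r_0a\le b\le1$. For real $f,\tilde f\in C_c^\infty$, write $\psi_1(f)=\int f\psi_1$ and set $\chi=F\psi_1(\tilde f)$. We claim that

$$
\Big|\int\big\langle\chi,\big[((-\Delta+V-\mu)f)(x)+f(x)(U_b*\hat\sigma)(x)\big]\psi_1(x)\big\rangle dx\Big|\le C\Big(\sqrt a+\sqrt b+\frac ab\Big). \tag{19}
$$

The constant may depend on $F$, $f$ and $\tilde f$, but not on $b$.

**Test vector.—** Define $\chi_1(y)$ and $\chi_2(y,z)$ from $\chi$ as in Eq. (10). For example,

$$
\chi_1(y)=F(\hat\sigma+g\delta_y)\int\tilde f(x)\psi_2(x,y)\,dx .
$$

Equations (9), (13) and (17) give

$$
\|K^{1/2}\chi\|+\|\chi_1(y)\|+\|\chi_2(y,z)\|\le C,\qquad\int_B\big(\|\nabla\chi_1\|^2+\|K^{1/2}\chi_1\|^2\big)\le C_B . \tag{20}
$$

Test Eq. (11) for $k=1$ with $f(x)\chi$. To obtain Eq. (19) we must bound the term containing $K$ and the error of replacing $W_x$ by $(U_b*\hat\sigma)(x)$.

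**Excitation term.—** Let $\hat c(f)$ be the annihilation operator, so that $\psi_1(f)=\sqrt g\,\hat c(f)\Psi$. Since $K\Psi=0$,

$$
\begin{aligned}
&\|K^{1/2}\hat c(f)\Psi\|^2+\|K^{1/2}\hat c^\dagger(f)\Psi\|^2=\langle\Psi,[\hat c(f),[H,\hat c^\dagger(f)]]\Psi\rangle\\
&\quad=\int\big(|\nabla f|^2+(V-\mu)f^2\big)+\frac1g\iint w_a(x-y)\big[f(x)^2m_1(y)+f(x)f(y)\langle\psi_1(x),\psi_1(y)\rangle\big].
\end{aligned} \tag{21}
$$

The right side is bounded, because $\int w_a=a\int w$. Hence $|\langle\chi,K\psi_1(f)\rangle|\le C\sqrt a$.

**Interaction term.—** With $\Xi(x,y)=f(x)\chi_1(y)$, the replacement error is

$$
\mathcal R=\frac1g\iint(w_a-gU_b)(x-y)\,\langle\Xi(x,y),\psi_2(x,y)\rangle . \tag{22}
$$

As in derivations of the GP hierarchy [15], we use the scattering solution $\omega$, defined by $(-2\Delta+w_a)\omega=0$ and $\omega\to1$ at infinity. It satisfies $0\le\omega\le1$ and $\int w_a\omega=g$. Put

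$$
\zeta=1-\omega-a\,U_b*|x|^{-1}.
$$

This is the difference of the Coulomb potentials of two nonnegative radial charges, each of total charge $a$. By Newton's theorem, $\zeta=0$ for $|x|\ge b$, $|\zeta|\le a/|x|$ and $|\nabla\zeta|\le a/|x|^2$. Moreover,

$$
w_a-gU_b=(-2\Delta+w_a)\zeta+a\,w_a\,(U_b*|x|^{-1}). \tag{23}
$$

The last term has integral at most $Ca^2/b$ and contributes at most $Ca/b$ to $|\mathcal R|$.

For the first term, test Eq. (11) for $k=2$ with $\zeta(x-y)\Xi$ and integrate by parts. With gradients taken in $(x,y)$,

$$
\begin{aligned}
\iint[(-2\Delta+w_a)\zeta](x-y)\,\langle\Xi,\psi_2\rangle=\iint\Big\{&\nabla\zeta\cdot\langle\nabla\Xi,\psi_2\rangle-\zeta\langle\nabla\Xi,\nabla\psi_2\rangle-\zeta\langle K^{1/2}\Xi,K^{1/2}\psi_2\rangle\\
&-\zeta\big\langle\Xi,(V(x)+V(y)-2\mu+W_x+W_y)\psi_2\big\rangle\Big\}.
\end{aligned} \tag{24}
$$

By Eqs. (13) and (20), the first term on the right is bounded by $C\|\nabla\zeta\|_1\le Cab$. By Cauchy–Schwarz and Eqs. (17) and (20), the next two are bounded by $C\|\zeta\|_2\le Ca\sqrt b$. In the last term,

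$$
\langle\chi_1(y),W_x\psi_2(x,y)\rangle=\frac1g\int w_a(x-z)\langle\chi_2(y,z),\psi_3(x,y,z)\rangle\,dz
$$

is bounded, and the same holds with $W_y$. That term is therefore bounded by $C\|\zeta\|_1\le Cab^2$. Altogether $|\mathcal R|\le C(\sqrt b+a/b)$, and Eq. (19) follows.

### B. Limiting equation

Let $P_j$ be the law of $\hat\sigma$ under $\Psi^2$ for the $j$th member of the sequence (18). We regard $\hat\sigma$ as a periodic Radon measure on $\mathbb R^3$ and use the vague topology. Since $\Psi>0$,

$$
M_j(G)=\iint\big\langle\psi_1(y),G(\hat\sigma,x,y)\psi_1(x)\big\rangle\,dx\,dy
$$

defines a *positive* measure.

Equation (13) bounds all moments of $\hat\sigma(B)$ under $P_j$, and under $M_j$ for $x,y$ in bounded sets. Along a subsequence, therefore, $P_j\to P$ and $M_j\to M$. The moment bounds allow test functions that grow linearly in the density. The $(x,y)$ marginals have uniformly bounded densities, so bounded measurable factors such as $V(x)$ are allowed too. We write $\sigma$ for the limiting random measure and $\mathbb E$ for the expectation under $P$.

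**Bounded density.—** For $\eta\ge0$, Eq. (13) gives $\mathbb E\,\sigma(\eta)^k\le(C\|\eta\|_1)^k$ for all $k$. Thus $\sigma$ is almost surely a function with $0\le\sigma\le C$.

**Conditional density matrix.—** For a density observable $F$, bosonic symmetry gives

$$
\int\eta(x)\langle\psi_1(x),F\psi_1(x)\rangle\,dx=\int\hat\sigma(\eta)F\,dP_j+O(g).
$$

Together with $2\psi_1(x)\psi_1(y)\le\psi_1(x)^2+\psi_1(y)^2$, this shows that

$$
dM=\gamma_\sigma(x,y)\,dP\,dx\,dy,\qquad0\le\gamma_\sigma(x,y)\le\tfrac12\big(\sigma(x)+\sigma(y)\big).
$$

The kernel $\gamma_\sigma$ is symmetric. It is almost surely positive semidefinite, because $\langle\psi_1(f),F\psi_1(f)\rangle\ge0$ for $F\ge0$. Here and below we use countable dense families of test functions, and the density of the observables $F$ in $L^2(P)$.

In Eq. (19), let $j\to\infty$ and then $b\to0$. By bounded convergence, almost surely

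$$
\big(-\Delta_x+V(x)-\mu+\sigma(x)\big)\gamma_\sigma(x,y)=0 . \tag{25}
$$

The same equation holds in $y$. Adding the two and using elliptic regularity in $\mathbb R^6$ shows that $\gamma_\sigma$ is continuous.

**Self-consistency.—** The upper bound on $\gamma_\sigma$ gives $\gamma_\sigma(x,x)\le\sigma(x)$ at Lebesgue points of $\sigma$. Poincaré's inequality and Eq. (17) give

$$
0\le\int_B\big[(U_b*m_1)(z)-\|(U_b*\psi_1)(z)\|^2\big]dz\le Cb^2 .
$$

Letting $j\to\infty$ and then $b\to0$ yields $\mathbb E\int_B[\sigma(z)-\gamma_\sigma(z,z)]\,dz=0$. Hence $\gamma_\sigma(x,x)=\sigma(x)$ almost surely.

**Adding a particle.—** Equation (25) always admits the empty solution $\sigma=0$. To control it, apply $K\ge0$ to the nonsymmetric state $f\otimes F\Psi$. By Eq. (8), $\langle F\Psi,KF\Psi\rangle=O(g)$. Also $g^{-1}w_a*f^2\to c_wf^2$ uniformly, where $c_w=\int w/8\pi$. In the limit,

$$
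\mathbb E\Big[F^2\int|\nabla f|^2+(V-\mu+c_w\sigma)f^2\Big]\ge0 .
$$

Since $F$ and $f$ are arbitrary, almost surely

$$
-\Delta+V-\mu+c_w\sigma\ge0 . \tag{26}
$$

### C. Uniqueness of the cloud

Fix a pair $(\sigma,\gamma_\sigma)$ with all these properties. We show that $\gamma_\sigma(x,y)=u(x)u(y)$. The infinite-volume GP equation also has vortices and other bounded solutions [16], so the pointwise inequality $\gamma_\sigma\ge0$ is essential.

By positive semidefiniteness, $\gamma_\sigma(x,y)=\langle\varphi(x),\varphi(y)\rangle$, where the vectors $\varphi(x)$ span a real Hilbert space and $|\varphi|^2=\sigma$. Equation (25) becomes $(-\Delta+V-\mu+\sigma)\varphi=0$. In particular, $\varphi$ is $C^1$ with bounded gradient. Furthermore,

$$
-\Delta+V-\mu+\sigma\ge0 . \tag{27}
$$

For $\sigma=0$ this is Eq. (26). Otherwise some $v=\gamma_\sigma(\cdot,y_0)$ is a nonzero nonnegative solution of Eq. (25). It is strictly positive by Harnack's inequality, and testing its equation with $f^2/v$ gives Eq. (27).

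Below, $\eta$ is a smooth cutoff equal to one on $B_r$ and supported in $B_{2r}$, with $0\le\eta\le1$ and $|\nabla\eta|\le C/r$.

**Positive density.—** Let $\mu>0$ and $h=\varphi/u$. By Eq. (7),

$$
-\nabla\cdot(u^2\nabla h)=qh,\qquad q=u^4(1-|h|^2). \tag{28}
$$

It follows that $\frac12\nabla\cdot(u^2\nabla|h|^2)\ge u^4(|h|^2-1)|h|^2$. Put $p=(|h|^2-1)_+$ and test with $p\exp(-\epsilon|x|)$:

$$
\int u^2\exp(-\epsilon|x|)\Big[\tfrac12|\nabla p|^2+u^2p^2-\tfrac\epsilon2\,p|\nabla p|\Big]\le0 .
$$

For small $\epsilon$ this forces $p=0$. Thus $|h|\le1$ and $q\ge0$.

Equation (27), applied to $u\eta$, gives $\int q\eta^2\le\int u^2|\nabla\eta|^2$. Testing Eq. (28) with $\eta^2h$ gives $\int u^2\eta^2|\nabla h|^2\le2\int q\eta^2+4\int u^2|\nabla\eta|^2$. Hence

$$
\int_{B_r}\big(1-|h|^2+|\nabla h|^2\big)\le Cr . \tag{29}
$$

Let $\Gamma(x,y)=\langle h(x),h(y)\rangle\in[0,1]$ and $\Gamma_0=\inf\Gamma$. Since $q\Gamma\ge0$, the function $\Gamma-\Gamma_0$ is a nonnegative supersolution of $-\nabla\cdot u^2\nabla$ in each variable.

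The weak Harnack inequality [17] states that the mean of such a function over $B_{2r}$ is at most $C$ times its infimum over $B_r$, where $C$ depends only on $\sup u/\inf u$. Applying it in both variables bounds the mean of $\Gamma-\Gamma_0$ over $B_{2r}\times B_{2r}$ by $C^2\inf_{B_r\times B_r}(\Gamma-\Gamma_0)$. This tends to zero as $r\to\infty$. So does the mean $\delta_r$ of $\Gamma-\Gamma_0$ over $Q_r\times Q_r$, where $Q_r$ is the centered cube of side $r$.

Divide $Q_r$ into $n^3$ equal cubes $Q$. On each of them,

$$
|\operatorname{avg}_Qh|^2=\operatorname{avg}_{Q\times Q}\Gamma\le\Gamma_0+n^6\delta_r .
$$

Poincaré's inequality on these cubes and Eq. (29) give

$$
1-\frac C{r^2}\le\operatorname{avg}_{Q_r}|h|^2\le\Gamma_0+n^6\delta_r+\frac C{n^2}.
$$

Let $r\to\infty$ and then $n\to\infty$. We find $\Gamma_0\ge1$, so $\Gamma\equiv1$, as claimed.

**Vanishing density.—** For $\mu=0$, test the equation for $\varphi$ with $\eta^4\varphi$:

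$$
\int|\nabla(\eta^2\varphi)|^2+\eta^4(V+\sigma)\sigma=4\int\eta^2|\nabla\eta|^2\sigma\le Cr^{-1/2}\|\eta^2\sigma\|_2 .
$$

Since $V\sigma\in L^1$, it follows that $\sigma\in L^2$ and $\int(|\nabla\varphi|^2+V\sigma+\sigma^2)\le0$. With $|\nabla|\varphi||\le|\nabla\varphi|$, this gives $\mathcal F[\sqrt\sigma]\le-\frac12\int\sigma^2$.

Conversely, Eq. (27) gives $\mathcal F[v]\ge\int(\frac12v^4-\sigma v^2)\ge-\frac12\int\sigma^2$ for compactly supported $v$, and by approximation for all admissible $v$. Thus $\sqrt\sigma=u$ and $|\nabla\varphi|=|\nabla|\varphi||$. Either $\varphi=0$, or $\varphi$ vanishes nowhere and has a constant direction. Again $\gamma_\sigma(x,y)=u(x)u(y)$.

Every subsequential limit is therefore the same, so $m_1\to u^2$ and $\langle\psi_1(x),\psi_1(y)\rangle\to u(x)u(y)$ weakly. Positive operators that converge weakly, and whose traces converge to the trace of the limit, converge in trace norm. This proves Result 2.

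**Screening.—** The exact cloud thus generates the limiting effective potential

$$
V_{\rm eff}=V+u^2-\mu . \tag{30}
$$

By Eq. (27) it has no bound state, however deep $V$ is. For $\mu>0$, Eq. (7) can be written as

$$
[-\Delta+u(u+\sqrt\mu)](u-\sqrt\mu)=-Vu .
$$

Comparison with a Yukawa kernel gives $u-\sqrt\mu=O(|x|^{-4})$, so the limiting cloud has a finite excess particle number. Moreover, $u$ is the zero-energy scattering solution of $-\Delta+V_{\rm eff}$ and has no $1/|x|$ tail. The effective scattering length is therefore *exactly zero*. The same argument applies to the functional of Ref. [1], where the numerical value $-0.1\xi$ was reported.

## V. Bose polaron energy and contact

We now allow any impurity mass.

**Result 3.** *(a) Under the assumptions of Result 1, with a larger $C$, every $\kappa\ge0$ and every region $B$ of volume $|B|$ satisfy*

$$
-\frac{CD}a\|V_-\|_1\le E_\kappa\le\frac{CD}a\|V_+\|_1,\qquad\int_B\rho_{IB}\le\frac Ca\big(D|B|+\|V\|_1\big). \tag{31}
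$$

*(b) Let $V$ and $\eta$ have the decay (3). Along any sequence (18) with $\kappa a\to0$,*

$$
gE_\kappa\to e(V),\qquad g\int\eta\,\rho_{IB}\to\int\eta\,u^2 . \tag{32}
$$

Since the sequence is arbitrary, part (b) includes $\lim_{a\to0}\limsup_{L\to\infty}|gE_\kappa-e(V)|=0$ at any fixed $\mu$ and mass ratio.

**Stability.—** Dropping the impurity kinetic energy and using translation invariance gives $\Omega_\kappa(V)\ge\Omega_0(V)$, with equality for $V=0$. Using the static ground state as a trial state for $V=0$ then gives

$$
E_\kappa\ge E_0\ge g^{-1}\int Vm_1 .
$$

Equation (13) yields the lower bound. For the upper bound, multiply the ground state for $V=0$ by a constant impurity wave function and use Eq. (13) again.

Finally, the variational principle gives $D\int_B\rho_{IB}\le\Omega_\kappa(V)-\Omega_\kappa(V-D1_B)$. The two energy bounds, applied with $2D$, complete the proof of (a).

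**Static energy.—** The function $\lambda\mapsto\Omega_0(\lambda V)$ is concave, and any ground state supplies a supergradient. Result 2, dominated convergence and Eq. (6) give

$$
gE_0=\int_0^1d\lambda\int V\,m_1^{(\lambda V)}\;\longrightarrow\;\int_0^1d\lambda\int V\,u_{\lambda V}^2=e(V).
$$

**Mobile impurity.—** We use the trial state $\sqrt{U_b(x_0)}\,\Psi$, with $\Psi$ the static ground state. This is a localized impurity in the spirit of Landau and Pekar [18]. By Eq. (13),

$$
0\le g(E_\kappa-E_0)\le C\frac{\kappa a}{b^2}+CD\,\|U_b*V-V\|_1 . \tag{33}
$$

Letting $\kappa a\to0$ and then $b\to0$ proves the first limit in Eq. (32). If $V$ has integrable second derivatives, the choice $b^4=\kappa a$ bounds the right side by $C\sqrt{\kappa a}$.

**Cloud and contact.—** For either sign of $t$,

$$
t\int\eta\,\rho_{IB}\ge\Omega_\kappa(V+t\eta)-\Omega_\kappa(V).
$$

By the energy limit and Eq. (6), every limit point of $g\int\eta\rho_{IB}$ lies within $|t|\,\|\eta\|_2^2/2$ of $\int\eta u^2$. Letting $t\to0$ completes the proof of (b).

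If the impurity scattering length $a_{IB}$ is tuned through the depth of the well, as in Ref. [1], the Hellmann–Feynman theorem expresses the Tan contact as $\int V\rho_{IB}$ times a two-body factor. The choice $\eta=V$ therefore determines the leading term of the exact contact.

## VI. Universality

Equation (32) contains two kinds of universality. The boson interaction enters only through its scattering length, and the impurity mass does not enter at all. The second property has a simple interpretation: a cloud of order $1/a$ bosons can localize the impurity at a cost that is small compared with its binding energy.

The product state in the comoving frame [1,4] instead assigns the reduced mass to each boson. It predicts $gE_\kappa=e_{\rm red}(V)$, where

$$
e_{\rm red}(V)=\min_v\Big\{\mathcal F[v]+\kappa\int|\nabla v|^2\Big\}. \tag{34}
$$

For $\kappa=0$ the two functionals coincide. Result 3 then shows that the static GP problem of Refs. [1,5,6] is the exact limit of the many-body problem. For $\kappa>0$, $\mu>0$ and $V\ne0$, the minimizer in Eq. (34) is not constant, so $e_{\rm red}(V)>e(V)$. The reduced-mass functional thus misses the ground-state energy at leading order.

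The discrepancy can be arbitrarily large. Let $V\le0$ be tuned to the first two-body resonance, with $\kappa>0$. Then $-(1+\kappa)\Delta+V\ge0$, while $-(1+\kappa)\Delta+\lambda V$ binds for every $\lambda>1$. Taking $\lambda=1+\kappa$ shows that $-\Delta+V$ has a normalized ground state $\phi_b$ of energy $-\varepsilon<0$.

Insert $v^2=\mu+t^2\phi_b^2$ in Eq. (5), use $|\nabla v|\le t|\nabla\phi_b|$, and optimize over $t>0$. This gives

$$
e(V)\le\mu\int V-\frac{\varepsilon^2}{2\int\phi_b^4}. \tag{35}
$$

In Eq. (34), write $v=\sqrt\mu+s$. Then $\int[(1+\kappa)|\nabla s|^2+Vs^2]\ge0$ and $(v^2-\mu)^2\ge s^4$. Minimizing $2\sqrt\mu\,Vs+s^4/2$ pointwise gives

$$
0>e_{\rm red}(V)\ge\mu\int V-\frac32\,\mu^{2/3}\int|V|^{4/3}\qquad(\mu>0). \tag{36}
$$

The ratio $e/e_{\rm red}$ therefore grows at least as fast as $(\xi/R)^{4/3}$ at low density. For $a_{BB}\ll R\ll\xi$, the exact binding energy of a mobile resonant impurity is of order $\hbar^2/(m_Ba_{BB}R)$, and its leading term is independent of the density. This also shows that the lower bound in Eq. (31) has the optimal order in $a$.

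The limit at $\mu=0$ describes a cluster of order $R/a_{BB}$ bosons bound to the impurity. Such cooperative binding was found variationally by Christianen, Cirac and Schmidt [8], who attributed it to the sharing of the impurity kinetic energy among the bosons. Equation (32) gives its exact leading energy and shows that it occurs for every finite impurity mass once $a_{BB}/R$ is small enough.

## VII. Discussion

Self-stabilization is a property of the exact ground state. The bounds (31) hold at finite boson repulsion, for any impurity mass and in arbitrarily large volumes. For $a_{BB}\ll R$, the leading energy, cloud profile and contact all follow from the functional (1). To our knowledge, this is the first derivation of a strongly deformed Bose polaron from the microscopic Hamiltonian in the thermodynamic limit.

The argument establishes condensation only on bounded regions. The manuscripts [11] address the harder question of global condensation, without an impurity. They also use ground-state positivity and volume-uniform bounds on local particle numbers, but none of their results is needed here.

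Several limitations remain:

- Equation (32) comes without a convergence rate, so it does not say how small $a_{BB}/R$ must be in practice. The reduced-mass functional may remain the better approximation for small clouds or for a metastable polaron branch.
- If $\mu\to0$ and $-\Delta+V$ has no bound state, then $e(V)=0$, and Eq. (32) gives only $E_\kappa=o(1/a)$.
- We work at fixed chemical potential. The exact cloud is controlled against decaying weights, and its excess particle number integrated over the whole torus is not.
- The potentials are bounded. Hard cores and the regime $R\lesssim a_{BB}$ of Ref. [7] are not covered.
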